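# Black Hole Horizons from Fermionic Schwinger–Keldysh Propagators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real-time fermionic propagators are usually derived in AdS/CFT by assuming that the bulk is analytic across a horizon. We prove a converse and classify the resulting propagators. A static exterior ends on an analytic horizon at temperature $T$ if and only if, at one non-zero momentum, the off-diagonal Schwinger–Keldysh propagators are finite at $\omega=i\pi T$ and their reciprocals are entire of exponential type. Every positive function with such a reciprocal and with conformal high-frequency behaviour comes from exactly one radial Dirac potential. The quasinormal frequencies fix this function with no free constant.

## 1. Introduction

In the AdS/CFT correspondence a thermal state is described by a black hole, and its real-time correlators are computed from waves on that background. Herzog and Son [1] obtained the Schwinger–Keldysh matrix of a scalar operator by continuing these waves across the horizon in Kruskal coordinates. Giecold [2] treated a spinor in AdS–Schwarzschild and recovered the Fermi–Dirac relations between the four propagators and the retarded function.

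Those relations hold in every thermal state, whether or not it has a gravity dual. They do not say which propagators a black hole can produce, nor which property of the propagators corresponds to analyticity at the horizon. We answer both questions for a probe Dirac field on a static, possibly charged, background. We assume neither that there is a horizon nor that the temperature is related to the geometry. Both follow from a condition on the off-diagonal propagator.

Section 2 recalls the Schwinger–Keldysh matrix. Section 3 reviews the bulk problem and states three theorems, and Section 4 collects estimates on spinors at complex frequency. Section 5 derives the propagators from a horizon, and Section 6 derives the horizon from the propagators. Section 7 constructs the bulk potential for any allowed propagator.

The fermionic prescription has been extended to finite density and to bulk interactions [3, 4]. For scalars, the absence of zeros of the two-sided correlator goes back to Festuccia and Liu [5]. Dodelson, Iossa, Karlsson and Zhiboedov [6] turned it into a product over quasinormal modes; see also [7]. Section 5 is the spinor version of their argument.

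In the opposite direction, metrics have been reconstructed from correlators [8] and from pole-skipping points [9], given that a black hole dual exists. The closest work is by Nebabu, Qi, Tang and Wang [10]. They build a two-dimensional metric from the zeros and poles of a Majorana spectral function by inverse scattering, and relate the first two zeros to the horizon curvature. The linear system of Section 6 is a counterpart of their determinant. Such systems are classical for potentials that are sums of exponentials [11].

Section 7 uses the Gel'fand–Levitan method in the forms due to de Branges and Yurko [12]. Inverse problems for Dirac operators with a $1/z$ singularity are studied in [13], and for compactly supported potentials in [14]. To our knowledge, the necessary and sufficient condition of Theorem 1 and the classification of Theorem 2 are new.

## 2. Review of fermionic Schwinger–Keldysh propagators

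Let $\mathcal O$ be one component of a fermionic operator at fixed spatial momentum, in a thermal state at temperature $T=1/\beta$. Frequencies are measured from the chemical potential. Define

$$\rho(\omega)=\int dt\,e^{i\omega t}\langle\{\mathcal O(t),\mathcal O^\dagger(0)\}\rangle=-2\,\mathrm{Im}\,G_R(\omega),\qquad W(\omega)=\frac{\rho(\omega)}{2\cosh(\beta\omega/2)} .\tag{2.1}$$

When the two real branches of the contour are separated by $i\beta/2$, the propagators are

$$G_{12}=-G_{21}=iW,\qquad G_{11}=\mathrm{Re}\,G_R-i\sinh\tfrac{\beta\omega}{2}\,W,\qquad G_{22}=-\mathrm{Re}\,G_R-i\sinh\tfrac{\beta\omega}{2}\,W .\tag{2.2}$$

These are the relations of [2], up to the sign of $\mathrm{Re}\,G_R$, which plays no role here. A dispersion relation gives $\mathrm{Re}\,G_R$ from $\rho$ up to polynomial contact terms. The whole matrix is therefore fixed by $\beta$ and $W$.

We write $E=1/W$, $\kappa=2\pi T$ and $\nu_n=(n+\frac12)\kappa$ for $n\ge0$.

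## 3. Review of the Dirac field in a static AdS exterior

Consider

$$ds^2=a(z)^2(-dt^2+dz^2)+b(z)^2d\mathbf x^2,\qquad A=A_t(z)\,dt,\qquad 0<z<\infty ,\tag{3.1}$$

with the $d$-dimensional boundary at $z=0$. We call this exterior *admissible* if:

- $a>0$, $b>0$ and $A_t$ are continuous;
- $a-1/z$, $a/b$ and $A_t$ lie in $L^2(0,1)$;
- on $(1,\infty)$, $a\in L^1\cap L^2$ and $b^{\pm1}$ are bounded.

Put $w=e^{-\kappa z}$, and let $q$ be the charge of the fermion. The exterior has a *regular horizon at temperature $T$* if, for large $z$, the functions $a/w$, $b$ and $qA_t/w^2$ are convergent power series in $w^2$, the first two being positive at $w=0$.

To interpret this, take $U=-e^{-\kappa(t+z)}$ and $V=e^{\kappa(t-z)}$. Then $w^2=-UV$ and

$$ds^2=-\Big(\frac{a}{\kappa w}\Big)^2dU\,dV+b^2d\mathbf x^2,\qquad qA=\frac{qA_t}{w^2}\,\frac{V\,dU-U\,dV}{2\kappa}.$$

The fields thus extend analytically across a bifurcate horizon of surface gravity $\kappa$, which is the setting of [1, 2].

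Take a spinor of mass $m\geq0$, dual to an operator of dimension $\Delta=d/2+m$. With $\Psi=a^{-1/2}b^{-(d-1)/2}e^{-i\omega t+ikx^1}\xi(z)$, the Dirac equation is

$$\xi'=\big[i(\omega+qA_t)\Gamma^z\Gamma^t-ik(a/b)\Gamma^z\Gamma^1+ma\,\Gamma^z\big]\xi .$$

It splits into $2\times2$ blocks in which $\Gamma^z\Gamma^t=\sigma_3$, $\Gamma^z=\sigma_1$ and $i\Gamma^z\Gamma^1=\pm\sigma_2$. We absorb this helicity sign into $k$. Setting $\xi=e^{i\Phi\sigma_3}\chi$ with $\Phi=q\int_0^zA_t$ gives

$$\chi'=(i\omega\sigma_3+Q)\chi,\qquad Q=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix},\qquad u=u_k=a\Big(m+\frac{ik}{b}\Big)e^{-2i\Phi}.\tag{3.2}$$

We call any complex potential $u$ *admissible* if $u-m/z\in L^2(0,1)$ and $u\in L^1\cap L^2(1,\infty)$. By Hardy's inequality $\Phi/z\in L^2(0,1)$, so admissible exteriors give admissible potentials. We say that $u$ has a *horizon tail* if, for all large $z$,

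$$u(z)=\sum_{n\ge0}c_n\,w^{2n+1}.\tag{3.3}$$

For functions of $\omega$ write $p^*(\omega)=\overline{p(\bar\omega)}$, and for spinors write $\tilde\chi=\sigma_1\chi^*$. The map $\chi\mapsto\tilde\chi$ preserves (3.2). Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. The normalizable solution $\varphi$ and the ingoing solution $f=e^{i\omega z}N$ are defined by

$$z^{-m}\varphi\to e_1+e_2\quad(z\to0),\qquad N\to e_1\quad(z\to\infty).$$

The Jost function is $F(\omega)=\det(f,\varphi)$. For real $\omega$ we have $\det(f,\tilde f)=1$, and hence

$$\varphi=F^*f+F\tilde f .\tag{3.4}$$

The modes $\varphi/F$ have unit amplitude for the wave emerging from $z=\infty$, and they form the usual eigenfunction expansion with measure $d\omega/2\pi$. The boundary operator $\mathcal O=\lim_{z\to0}z^{-m}\chi_1$ therefore has

$$\rho=|F|^{-2},\qquad E=2\cosh(\beta\omega/2)\,FF^*.\tag{3.5}$$

Up to normalization, this is the spectral function of the Iqbal–Liu prescription [15]. The field has a thermal state for *every* $\beta$, and (2.2) holds in each of them.

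Let

$$\rho_{\rm vac}(\omega)=\frac{\pi\,|\omega/2|^{2m}}{\Gamma(m+\frac12)^2}.$$

We shall use two properties of a positive function $W$ on the real line.

**(P1)** $1/W$ extends to an entire function of exponential type, that is, one bounded by $Ce^{C|\omega|}$.

**(P2)** $2\cosh(\beta\omega/2)\,W/\rho_{\rm vac}-1$ is square integrable on $|\omega|>1$ and tends to zero as $|\omega|\to\infty$.

**Theorem 1.** *Fix any $T>0$.*

*(a) An admissible potential has a horizon tail if and only if $W$ satisfies (P1).*

*(b) Let $m>0$ and fix one $k\ne0$. An admissible exterior has a regular horizon at temperature $T$ if and only if $W_k$ and $W_{-k}$ satisfy (P1) and have no pole at $\omega=i\pi T$.*

**Theorem 2.** *For fixed $m\ge0$ and $T>0$, the map $u\mapsto W$ is a bijection from the admissible potentials with a horizon tail onto the positive functions satisfying (P1) and (P2).*

**Theorem 3.** *For such a potential, $W$ is the product (5.2) over quasinormal frequencies. These frequencies alone determine $T$, $m$, $W$ and $u$. For an exterior with $m>0$, the frequencies of two channels $\pm k\neq0$ determine $a$, $b$ and $qA_t$.*

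## 4. Spinors in the complex frequency plane

Let $\mathbb H$ be the closed upper half-plane and $H^2$ its Hardy space. We use three standard facts; see [16] for the first.

**(i)** Let a function be continuous on $\mathbb H$, analytic inside, and of polynomial growth. If it is bounded on $\mathbb R$, it is bounded on $\mathbb H$ (Phragmén–Lindelöf). If it is also in $L^2(\mathbb R)$, it lies in $H^2$. A product of two $H^2$ functions integrates to zero over $\mathbb R$.

**(ii)** Consider an $n$-fold ordered integral of factors $v(y_j)e^{-2i\omega y_j}$ alternating with their conjugates. It is the Fourier transform of a function whose $L^p$ norm is at most $\|v\|_p\|v\|_1^{n-1}/(n-1)!$, for $p=1,2$. To see this, trade one variable for the total phase and apply Minkowski's inequality.

**(iii)** The kernel $\min(1,1/|\omega y|)$ defines a bounded operator on $L^2$. This follows from Schur's test with weight $|y|^{-1/2}$.

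**Lemma 1.** *Let $u$ be admissible and $z>0$.*

*(a) $\varphi=\tilde\varphi$, and $\varphi$ is entire in $\omega$ of exponential type.*

*(b) $N-e_1\in H^2$. On $\mathbb H$ it is continuous, it tends to zero as $|\omega|\to\infty$, and it tends to zero uniformly as $z\to\infty$.*

*(c) On $\mathbb H$, $F$ has no zeros, $F^{\pm1}$ grow at most polynomially, and $e^{i\omega z}\varphi/F$ is bounded.*

*Proof.* Put $v=u-m/z$ and $Q_v=Q-(m/z)\sigma_1$. Then

$$z^{-m}\varphi(z)=e_1+e_2+\int_0^z(z/y)^{m(\sigma_1-1)}\big(i\omega\sigma_3+Q_v(y)\big)\,y^{-m}\varphi(y)\,dy .\tag{4.1}$$

The first matrix in the integrand has norm at most one. Iteration gives (a), together with

$$|z^{-m}\varphi-e_1-e_2|\le\sqrt2\,\big(e^{|\omega|z+\int_0^z|v|}-1\big).\tag{4.2}$$

For (b), iterate

$$N_1(z)=1-\int_z^\infty uN_2\,dy,\qquad N_2(z)=-\int_z^\infty e^{2i\omega(y-z)}\bar uN_1\,dy .$$

By (ii), $N-e_1$ is the one-sided Fourier transform of a function in $L^1\cap L^2$, whose $L^1$ norm tends to zero as $z\to\infty$.

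For (c), equation (3.2) gives $(|\varphi_2|^2-|\varphi_1|^2)'=2\,\mathrm{Im}\,\omega\,|\varphi|^2$. On $\mathbb H$ it follows that $|\varphi_1|\le|\varphi_2|$ and $\varphi_2\ne0$, so

$$\big|\partial_z\log(e^{i\omega z}\varphi_2)\big|=|\bar u\,\varphi_1/\varphi_2|\le|u| .$$

Integrate this from $\delta=\delta_0/(1+|\omega|)$. For $\delta_0$ small, (4.2) shows that $|\varphi_2(\delta)|$ is comparable to $\delta^m$. Since $\int_\delta^z|u|=O(\log(2+|\omega|))$, the functions $(e^{i\omega z}\varphi_2)^{\pm1}$ grow at most polynomially. Now

$$F=e^{i\omega z}\varphi_2\,\big(N_1-N_2\varphi_1/\varphi_2\big),\tag{4.3}$$

and for large $z$ the bracket is within $\frac12$ of $1$ on all of $\mathbb H$. This proves the claims about $F$. Finally, $e^{i\omega z}\varphi/F$ is bounded on $\mathbb R$ by (3.4), so (i) applies. ∎

We compare with the potential $u^0$ equal to $m/z$ for $z\le1$ and zero beyond. Its quantities carry a superscript $0$. For $z\le1$ they are given by Bessel functions:

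$$\varphi^0_{1,2}=\Gamma(m+\tfrac12)\,z^m\Big(\frac{\omega z}{2}\Big)^{\frac12-m}\big[J_{m-\frac12}(\omega z)\pm iJ_{m+\frac12}(\omega z)\big],\qquad F^0=e^{i\omega}\varphi_2^0(\omega,1).$$

For real $\omega$, the Bessel asymptotics give

$$\varphi^0_1=\rho_{\rm vac}^{-1/2}\big[e^{i(\omega z\mp\pi m/2)}+O(1/|\omega z|)\big]\qquad(z\le1,\ \pm\omega z\ge1).\tag{4.4}$$

Thus $\rho^0/\rho_{\rm vac}=1+O(1/|\omega|)$. Also, $|\varphi^0|$ is comparable to $z^m(1+|\omega|z)^{-m}$ for $z\le1$, and it does not depend on $z$ for $z\ge1$. Hence

$$|\varphi^0(\omega,z)|^2\rho^0(\omega)\le C\qquad(\omega\in\mathbb R,\ z>0).\tag{4.5}$$

**Lemma 2.** *For admissible $u$, the functions $(F/F^0)^{\pm1}$ are bounded on $\mathbb H$, $F/F^0-1\in H^2$, and (P2) holds.*

*Proof.* Take $\omega$ real with $|\omega|\ge1$, and set

$$\varepsilon(\omega)=\int_0^1|v(y)|\min(1,1/|\omega y|)\,dy .$$

This function tends to zero at infinity and is in $L^2$ by (iii). Subtracting the equations (4.1) for $\varphi$ and $\varphi^0$ gives $|\varphi-\varphi^0|\le C|\omega|^{-m}\varepsilon$ at $z=1/|\omega|$.

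On $1/|\omega|\le z\le1$, Hankel functions provide a fundamental matrix $Y=e^{i\omega z\sigma_3}(1+O(1/|\omega z|))$ for $u^0$, with bounded inverse. Write $\varphi=Y\eta$ and $\varphi^0=Y\eta^0$. Here $\eta^0$ is independent of $z$ and has size $|\omega|^{-m}$, while

$$\eta'=\big[e^{-i\omega z\sigma_3}Q_v\,e^{i\omega z\sigma_3}+O(|v|/|\omega z|)\big]\eta .$$

Let $M(\omega)$ be the ordered exponential over $(0,1)$ of the first term in the bracket. Dropping the second term and extending the interval down to zero each cost $O(\varepsilon)$, by Gronwall's inequality. So

$$\eta(1)=M\eta^0+O(\varepsilon|\eta^0|).$$

By (ii), $M-1$ is in $L^2$ and tends to zero at infinity. The same is then true of $\varphi_2/\varphi_2^0-1$ at $z=1$. By (4.3) at $z=1$ and Lemma 1(b), it is true of $F/F^0-1$. This gives (P2), and the other claims follow from Lemma 1(c) and (i). ∎

## 5. Real-time correlators from a horizon

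Assume (3.3). We look for $N$ in the form $N_1=\sum\alpha_nw^{2n}$, $N_2=\sum\gamma_nw^{2n+1}$, with $\alpha_0=1$. Equation (3.2) becomes

$$-2n\kappa\,\alpha_n=\sum_{j+l=n-1}c_j\gamma_l,\qquad 2i(\omega+i\nu_n)\,\gamma_n=\sum_{j+l=n}\bar c_j\alpha_l .\tag{5.1}$$

Each factor $\omega+i\nu_l$ is divided out only once. The coefficients therefore have at most simple poles, located at $\omega=-i\nu_l$.

Choose $w$ so small that $\sum|c_j|w^{2j+1}\le\kappa/2$. Let $\Sigma_1,\Sigma_2$ be the sums of absolute values of the two series, truncated at a common order. Outside the discs $|\omega+i\nu_l|<\kappa/4$, equation (5.1) gives

$$\Sigma_2\le\Sigma_1,\qquad \Sigma_1\le1+\Sigma_2/4,$$

so $\Sigma_1\le4/3$. The same bound at a slightly larger $w$ shows that the series converge uniformly. Thus $N$ continues meromorphically, with at most simple poles at $-i\nu_l$, and it is bounded outside the discs.

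By Lemma 1(a), $F$ has the same possible poles and is bounded by $Ce^{C|\omega|}$ outside the discs. In (3.5), the zeros of $\cosh(\beta\omega/2)$ cancel the poles of $F$ and of $F^*$. So $E$ is entire, and the maximum principle extends its exponential bound into the discs. This proves that a horizon tail implies (P1).

The reflection formula for the Gamma function turns (3.5) into

$$E=2\pi\,\mathcal F\mathcal F^*,\qquad \mathcal F(\omega)=\frac{F(\omega)}{\Gamma(\frac12-i\omega/\kappa)} .$$

The function $\mathcal F$ is entire and has no zeros in $\mathbb H$. We define the quasinormal frequencies $\omega_n$ as its zeros, counted with multiplicity. Away from the points $-i\nu_l$, these are the frequencies at which the ingoing solution is normalizable. A point $-i\nu_l$ counts when the pole of $F$ there is absent.

Hadamard's theorem [16] now gives

$$W(\omega)=\frac{e^{-\lambda\omega}}{C_0\,P(\omega)},\qquad P(\omega)=\prod_n\Big(1-\frac{\omega}{\omega_n}\Big)\Big(1-\frac{\omega}{\bar\omega_n}\Big)e^{2\omega\,\mathrm{Re}(1/\omega_n)},\tag{5.2}$$

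with $C_0>0$ and $\lambda$ real. Property (P2) implies that, as $\omega\to+\infty$,

$$\log\big[P(\omega)P(-\omega)\big]=\beta\omega-4m\log\frac\omega2+2\log\frac{\Gamma(m+\frac12)^2}{\pi C_0}+o(1),$$

$$\log\frac{P(-\omega)}{P(\omega)}=2\lambda\omega+o(1).$$

The left-hand sides depend only on the $\omega_n$. They determine $\beta$, $m$, $C_0$ and $\lambda$, and hence the whole matrix (2.2) up to contact terms.

## 6. A horizon from real-time correlators

Now let $u$ be any admissible potential, and assume (P1). On the real axis the reflection amplitude $S=F^*/F$ has modulus one. By (3.5) it continues to the upper half-plane as

$$S(\omega)=\frac{E(\omega)}{2\cosh(\beta\omega/2)\,F(\omega)^2}.\tag{6.1}$$

Its only possible poles are simple and lie at $i\nu_n$. Their residues are

$$s_n=\frac{(-1)^nE(i\nu_n)}{i\beta\,F(i\nu_n)^2}.\tag{6.2}$$

We first bound $S$. Let $\tau$ exceed the type of $E$. In the quadrant $\pm\mathrm{Re}\,\omega\ge0$, $\mathrm{Im}\,\omega\ge0$, consider

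$$e^{i\tau\omega}(1+e^{\mp\beta\omega})S=e^{i\tau\omega\mp\beta\omega/2}E/F^2 .$$

This function is analytic and of exponential type, because $1/F$ grows at most polynomially. It is bounded on both edges of the quadrant, so the Phragmén–Lindelöf theorem bounds it throughout. Let $\Omega$ be $\mathbb H$ with the discs $|\omega-i\nu_n|<\kappa/4$ removed. Then

$$|S|\le Ce^{\tau\,\mathrm{Im}\,\omega}\ \text{ on }\Omega,\qquad |s_n|\le Ce^{\tau\nu_n}.\tag{6.3}$$

Take $2z>\tau$. The spinor $\tilde N=e^{i\omega z}\tilde f$ is analytic and bounded in the lower half-plane, where it tends to $e_2$ at infinity. On the real axis, (3.4) reads

$$\tilde N=\frac{e^{i\omega z}\varphi}{F}-Se^{2i\omega z}N .\tag{6.4}$$

The right-hand side continues $\tilde N$ to the upper half-plane. It is bounded on $\Omega$ by Lemma 1 and (6.3). Its residue at $i\nu_n$ is $-s_nw^{2n+1}X_n$, where $X_n=N(i\nu_n,z)$ is a bounded sequence.

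The sum of the polar parts converges by (6.3) and is bounded off the discs. Subtracting it leaves an entire function, which is bounded by the maximum principle and hence constant. Letting $\omega\to-i\infty$ identifies the constant:

$$\tilde N(\omega,z)=e_2-\sum_n\frac{s_nw^{2n+1}X_n}{\omega-i\nu_n}.\tag{6.5}$$

At $\omega=-i\nu_j$ the left-hand side equals $\sigma_1\bar X_j$. Let $X^{(1)},X^{(2)}\in\ell^\infty$ be the two components of the sequence $X_n$, and let $\mathbf 1$ be the constant sequence. We obtain the closed system

$$\overline{X^{(2)}}=BX^{(1)},\qquad \overline{X^{(1)}}=\mathbf 1+BX^{(2)},\qquad B_{jn}=\frac{-i\,s_nw^{2n+1}}{\kappa(j+n+1)} .\tag{6.6}$$

By (6.3), $B$ is a convergent odd power series in $w$ with values in the bounded operators on $\ell^\infty$. Let $\bar B$ be the series with conjugated coefficients. For small $w$ the unique solution has

$$X^{(1)}=(1-\bar BB)^{-1}\mathbf 1,$$

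which is analytic and even in $w$.

To extract $u$, use the equation $\tilde N_1'=2i\omega\tilde N_1+u\tilde N_2$ and let $\omega\to-i\infty$. By (6.5), $\tilde N_1'\to0$, $\tilde N_2\to1$ and $\omega\tilde N_1\to-\sum s_nw^{2n+1}X_n^{(1)}$. Therefore

$$u(z)=2i\sum_ns_nw^{2n+1}\big[(1-\bar BB)^{-1}\mathbf 1\big]_n .\tag{6.7}$$

This is a convergent odd series in $w$, so Theorem 1(a) is proved. The leading coefficient is

$$c_0=2is_0=\frac{2E(i\pi T)}{\beta F(i\pi T)^2}.\tag{6.8}$$

In particular, $c_0\neq0$ exactly when $W$ has no pole at $i\pi T$.

We turn to Theorem 1(b). At a regular horizon, (3.2) has the form (3.3) for every $k$, with $c_0\ne0$ because $m>0$. This gives one direction.

Conversely, suppose that $u_{\pm k}$ have horizon tails with $c_0\neq0$. From (3.2),

$$u_k+u_{-k}=2ma\,e^{-2i\Phi},\qquad b=\frac{ik}{m}\,\frac{u_k+u_{-k}}{u_k-u_{-k}}.\tag{6.9}$$

Since $|u_k|^2=a^2(m^2+k^2/b^2)$ and $b^{\pm1}$ are bounded, $a$ and $a/b$ are both comparable to $w$. The functions $(u_k\pm u_{-k})/w$ are thus analytic in $w^2$ and non-zero at $w=0$.

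Taking the modulus and phase in (6.9) shows that $a/w$, $b$ and $\Phi$ are analytic in $w^2$, with $a/w$ and $b$ positive at $w=0$. Then $qA_t=-2\kappa w^2\,d\Phi/d(w^2)$ has the required form. This completes the proof of Theorem 1.

The propagators at one momentum therefore force the existence of the horizon, the equality of $T$ with the Hawking temperature, and the vanishing of $qA_t$ there. They also force (P1) at every other momentum.

Neither the pole condition nor the growth condition can be dropped.

- A regular horizon at temperature $3T$ gives a series in odd powers of $w^3$. It satisfies (P1) at temperature $T$, but it has $c_0=0$.
- Add $\exp(-e^z)$ to a potential with a horizon tail. In the interaction picture on $(1,\infty)$ the perturbation is integrable for every complex $\omega$, so $f(\omega,1)$ is multiplied by an entire matrix. Hence $W$ still has no zeros. The new potential is not of the form (3.3), so $1/W$ is not of exponential type.

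As a check on (6.7), take $m=1$ and $\rho=\omega^2+\kappa^2/4$, with $F=1/(\kappa/2-i\omega)$. The only non-zero residue is $s_0=-i\kappa$, so $B_{00}=-w$. Then

$$u=\frac{2\kappa w}{1-w^2}=\frac{\kappa}{\sinh\kappa z},$$

which is the BTZ potential at $k=0$.

## 7. The bulk potential from real-time correlators

Lemma 2 and Section 5 show that the map of Theorem 2 takes values in the stated set. Now fix a positive $W$ satisfying (P1) and (P2), and put $\rho=2\cosh(\beta\omega/2)W$ and $h=\rho/\rho^0-1$. The function $h$ is real-analytic and square integrable. It tends to zero at infinity, and $\inf(1+h)>0$.

### 7.1 An integral equation

Let $\mathcal H=L^2(\rho^0d\omega/2\pi)$, with norm $\|\cdot\|$. Let $\mathcal B_z\subset\mathcal H$ consist of the entire functions $p$ for which $e^{i\omega z}p/F^0$ and $e^{i\omega z}p^*/F^0$ lie in $H^2$. For real $\nu$ define

$$D_z(\omega,\nu)=\int_0^z\varphi^0(\nu,y)^\dagger\varphi^0(\omega,y)\,dy=\frac{\varphi^0(\nu,z)^\dagger\sigma_3\varphi^0(\omega,z)}{i(\omega-\nu)} .\tag{7.1}$$

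The second form follows from (3.2). Its numerator equals $\det(\varphi^0(\omega),\varphi^0(\nu))$, and Lemma 1(c) shows that $D_z(\omega,\cdot)\in\mathcal B_z$.

For $p\in\mathcal B_z$ and $\mathrm{Im}\,\omega>0$, insert $\rho^0\varphi^0=f^0/F^0+\tilde f^0/F^{0*}$ into $\int D_z(\omega,\nu)p(\nu)\rho^0d\nu/2\pi$. By Cauchy's formula, the first term gives $p(\omega)$ and the second gives zero. So $D_z$ is the reproducing kernel of the closed subspace $\mathcal B_z$, and it represents the orthogonal projection $\Pi_z$ onto it.

Consider the equation

$$\psi+\Pi_z(h\psi)=\varphi^0(\cdot,z),\qquad \psi=\varphi^0-g,\qquad g\in\mathcal B_z\oplus\mathcal B_z .\tag{7.2}$$

It is equivalent to $\Pi_z(1+h)g=\Pi_z(h\varphi^0)$. On $\mathcal B_z$, the operator $\Pi_z(1+h)$ is bounded below by $\inf(1+h)$. By (4.5) there is a unique solution, and

$$\|g\|\le C\|h\varphi^0\|\le C\|h\|_{L^2}\tag{7.3}$$

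uniformly in $z$. Uniqueness also gives $\tilde\psi=\psi$.

**Lemma 3.** *There is a potential $u$ with $u-u^0\in L^2_{\rm loc}[0,\infty)$ whose normalizable solution is $\psi$.*

*Proof.* First replace $h$ by its restriction to a bounded interval. Put

$$d\mu=h\rho^0\frac{d\nu}{2\pi},\qquad \mathcal K=\Pi_zh,\qquad L(z)=\int\psi(\nu,z)\,\varphi^0(\nu,z)^\dagger d\mu .$$

The operator $1+\mathcal K$ is injective, since any element of its kernel lies in $\mathcal B_z$. Thus (7.2) is an invertible Fredholm equation on that interval, and its solution can be differentiated in $z$. The two forms of (7.1) give, respectively,

$$(1+\mathcal K)\psi'=(i\omega\sigma_3+Q^0-L)\varphi^0,\qquad (1+\mathcal K)(i\omega\sigma_3\psi)=(i\omega\sigma_3-\sigma_3L\sigma_3)\varphi^0 .$$

Subtract, and use $\varphi^0=(1+\mathcal K)\psi$. It follows that $\psi$ solves (3.2) with $Q=Q^0-L+\sigma_3L\sigma_3$. Because $\tilde\psi=\psi$, this matrix has the form required in (3.2), with

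$$u=u^0-2\int(\varphi_1^0)^2d\mu+2\int g_1\varphi_1^0\,d\mu .\tag{7.4}$$

We now remove the cutoff. For $z\le1$, equations (4.4) and (4.5) give

$$(\varphi^0_1)^2\rho^0=e^{2i\nu z\mp i\pi m}+O\big(\min(1,1/|\nu z|)\big).$$

For $z\ge1$, the same quantity is $e^{2i\nu z}$ times a unimodular function of $\nu$. By Plancherel's theorem and (iii), the first integral in (7.4) is a bounded map from $h\in L^2(\mathbb R)$ to $L^2(0,\infty)$. The second integral is at most $C\|g\|\,\|h\|_{L^2}$, uniformly in $z$.

The truncations of $h$ converge both in $L^2$ and uniformly. Hence the corresponding $g$ converge in $\mathcal H$, uniformly in $z$, and the functions $u-u^0$ converge in $L^2_{\rm loc}[0,\infty)$. The reproducing kernel gives

$$|g(\omega,z)|^2\le\|g\|^2\int_0^z|\varphi^0(\omega,y)|^2dy .$$

Applied to differences, this bound shows that the solutions $\psi$ converge locally uniformly, so the limit solves (3.2). It also gives $g=O(z^{m+1/2})$ as $z\to0$, so the limit is the normalizable solution. ∎

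**Lemma 4.** *Fix $z>0$. Let $F$ and $N$ be continuous on $\mathbb H$ and analytic inside, and put $f=e^{i\omega z}N$. Suppose that:*

- *$|F|^{-2}=\rho$ on $\mathbb R$, the functions $(F/F^0)^{\pm1}$ are bounded, and $F/F^0-1\in H^2$;*
- *$N$ is bounded and $N-e_1\in H^2$;*
- *$\chi=F^*f+F\tilde f$ extends from $\mathbb R$ to an entire function, with $e^{i\omega z}\chi/F$ bounded on $\mathbb H$.*

*Then $\chi=\psi(\cdot,z)$.*

*Proof.* The function $e^{i\omega z}(\chi-\varphi^0)/F^0$ is bounded on $\mathbb H$. It is square integrable on $\mathbb R$, by (3.4) for $u^0$ and the first two hypotheses. Since $\tilde\chi=\chi$, both components of $\chi-\varphi^0$ lie in $\mathcal B_z$.

For $p\in\mathcal B_z$ we have

$$p^*(\rho\chi-\rho^0\varphi^0)=\frac{e^{i\omega z}p^*}{F^0}\Big(\frac{F^0}{F}N-N^0\Big)+p^*\Big(\frac{\tilde f}{F^*}-\frac{\tilde f^0}{F^{0*}}\Big).$$

The first term is a product of two $H^2$ functions, and the second is the complex conjugate of such a product. Both integrate to zero. Thus $\Pi_z[(1+h)\chi-\varphi^0]=0$, which is (7.2). ∎

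### 7.2 Uniqueness and existence

Let $u$ be any admissible potential with propagator $W$. By Lemmas 1 and 2, its $F$ and $N$ satisfy the hypotheses of Lemma 4 at every $z$. Hence $\varphi=\psi$, which depends only on $W$, $\beta$ and $m$. Since $\varphi$ determines $u$ through (3.2), the map is injective.

For existence, take the potential $u$ of Lemma 3. We must show that it has a horizon tail and reproduces $W$. Define

$$F(\omega)=F^0(\omega)\exp\Big(-\frac1{2\pi i}\int\frac{\log(1+h(\nu))}{\nu-\omega}\,d\nu\Big).$$

The exponent lies in $H^2$ and has bounded real part. It is continuous up to the real axis because $h$ is analytic. So $F$ satisfies the first hypothesis of Lemma 4.

Define $S$ and $s_n$ by (6.1) and (6.2). The proof of (6.3) used only (P1), the identity $|S|=1$ on $\mathbb R$, and the polynomial bound on $1/F$. It therefore applies here.

For large $z$, solve (6.6), define $\tilde N$ by (6.5), and set $N=\sigma_1\tilde N^*$. Then $N-e_1=O(1/|\omega|)$ on $\mathbb H$, which gives the second hypothesis. Moreover, (6.6) says exactly that $N(i\nu_n)=X_n$. With $\chi$ as in Lemma 4, the poles at $i\nu_n$ therefore cancel in

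$$\frac{e^{i\omega z}\chi}{F}=\tilde N+Se^{2i\omega z}N .\tag{7.5}$$

This expression is bounded on $\Omega$ by (6.3), and hence on $\mathbb H$. The symmetry $\tilde\chi=\chi$ continues $\chi$ to the lower half-plane, which gives the third hypothesis. We conclude that $\chi=\psi$ for all large $z$.

Now insert (7.5) into (3.2) and let $\omega\to\infty$ along $\arg\omega=\pi/4$. The last term of (7.5) and its $z$-derivative are exponentially small there. The computation leading to (6.7) then shows that $u$ is given by (6.7) for large $z$. So $u$ is admissible and has a horizon tail.

By (3.4), the Jost function of $u$ on the real axis is $\lim_{z\to\infty}e^{i\omega z}\psi_2$. By (7.5), this limit is $F$. Thus $u$ has spectral function $\rho$, and Theorem 2 is proved.

Theorem 3 follows. Section 5 recovers $T$, $m$ and $W$ from the quasinormal frequencies, Theorem 2 recovers $u$, and (6.9) recovers $a$, $b$ and $qA_t$.

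### 7.3 Consequences and scope

Let $\omega_1$ be a quasinormal frequency and $\hat\omega_1$ any point of the open lower half-plane. Multiplying $W$ by

$$\frac{(\omega-\omega_1)(\omega-\bar\omega_1)}{(\omega-\hat\omega_1)(\omega-\bar{\hat\omega}_1)}$$

preserves (P1) and (P2). By Theorem 2, any finite set of quasinormal frequencies can therefore be moved arbitrarily within that half-plane. The other frequencies, $T$ and $\Delta$ stay fixed, and the potential keeps a horizon tail. Sum rules such as those of [6] must rely on further input, for example subleading terms of the operator product expansion.

Every potential in Theorem 2 can be realized on any admissible exterior with a regular horizon at temperature $T$. Add a scalar and a Pauli term, $y_1(z)-iy_2(z)\Gamma^z\Gamma^t$ with $y_1,y_2$ real, to the mass. This adds $a(y_1+iy_2)e^{-2i\Phi}$ to $u$. Because $a/w$ is analytic and non-zero at the horizon, the required profiles are analytic in $UV$ there.

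Theorem 2 classifies a single channel. It does not impose Einstein's equations, and it does not decide when propagators prescribed at all momenta come from one minimally coupled field. Extremal and rotating black holes are not covered.

## References

1. C. P. Herzog and D. T. Son, *Schwinger–Keldysh propagators from AdS/CFT correspondence*, hep-th/0212072.
2. G. C. Giecold, *Fermionic Schwinger–Keldysh propagators from AdS/CFT*, arXiv:0904.4869.
3. R. Loganayagam, K. Ray and A. Sivakumar, *Fermionic open EFT from holography*, arXiv:2011.07039; R. Loganayagam, K. Ray, S. K. Sharma and A. Sivakumar, *Holographic KMS relations at finite density*, arXiv:2011.08173.
4. G. Martin and S. K. Sharma, *Open EFT for interacting fermions from holography*, arXiv:2403.10604; R. Loganayagam, G. Martin and S. K. Sharma, *Loops outside a black hole*, arXiv:2509.03656.
5. G. Festuccia and H. Liu, *Excursions beyond the horizon*, hep-th/0506202; G. Festuccia, PhD thesis, MIT (2007).
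6. M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov, *A thermal product formula*, arXiv:2304.12339.
7. S. Grozdanov, V. Movrin and S. Valach, *Bouncing geodesics, singularities, and the cavity thermal product formula in asymptotically flat and de Sitter black holes*, arXiv:2606.11297.
8. R.-Q. Yang, *Inverse problem of correlation functions in holography*, arXiv:2310.10419.
9. Z. Lu, C. Ran and S.-F. Wu, *Bulk spacetime encoding via boundary ambiguities*, arXiv:2506.12890.
10. T. Nebabu, X.-L. Qi, H. Tang and H. Wang, *A two-point hologram for everything*, arXiv:2602.20295.
11. A. Martin, Nuovo Cimento 14 (1959) 403; M. G. Gasymov, Funct. Anal. Appl. 14 (1980) 11; K. Chadan and P. C. Sabatier, *Inverse Problems in Quantum Scattering Theory*, Springer (1989).
12. L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall (1968); V. Yurko, *Method of Spectral Mappings in the Inverse Problem Theory*, VSP (2002).
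13. F. Serier, Inverse Problems 22 (2006) 1457; R. Brunnhuber, J. Eckhardt, A. Kostenko and G. Teschl, *Singular Weyl–Titchmarsh–Kodaira theory for one-dimensional Dirac operators*, arXiv:1305.3099.
14. E. Korotyaev and D. Mokeev, *Inverse resonance scattering for Dirac operators on the half-line*, arXiv:2003.12502.
15. N. Iqbal and H. Liu, *Real-time response in AdS/CFT with application to spinors*, arXiv:0903.2596.
16. B. Ya. Levin, *Lectures on Entire Functions*, AMS (1996).
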